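# Tannaka duality for derived affine algebraic groups, and the image of tannakization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwanari associated a universal derived affine group scheme, the tannakization, to every symmetric monoidal ∞-category with a fibre functor to perfect complexes. Over a field of characteristic zero we show that every derived affine group scheme of finite type is recovered from its perfect representations and has a faithful one. No flatness, connectivity or t-structure is assumed. We deduce that the tannakizations are exactly the cofiltered limits of finitely presented groups. We also show that tannakization is not idempotent, and that some derived affine group schemes are not tannakizations.

## 1. Introduction

Let $k$ be a field of characteristic zero and $\mathrm{CAlg}_k$ the ∞-category of unbounded $E_\infty$-$k$-algebras. A *derived group* is a group object $G=\operatorname{Spec}\mathcal O(G)$ of $\mathrm{CAlg}_k^{op}$. Let $\mathsf BG=|G^\bullet|$ be its classifying presheaf and put $\mathrm{Rep}_G=\mathrm{QCoh}(\mathsf BG)$. Let $\omega_G$ be the forgetful functor, and let $\mathrm{PRep}_G\subset \mathrm{Rep}_G$ consist of the representations whose underlying complex is perfect.

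Let $\mathsf{Ten}$ be the ∞-category of pairs $(\mathcal C,\omega)$. Here $\mathcal C$ is a small, stable, idempotent complete, $k$-linear symmetric monoidal ∞-category, and $\omega:\mathcal C\to\mathrm{Perf}_k$ is an exact $k$-linear symmetric monoidal functor. In $k$-linear form (see §2), Iwanari's main theorem is the following.

**Theorem** ([I1, Theorem 1.1]). *The functor $\mathrm{Aut}(\omega)$ of tensor automorphisms is a derived group, called the tannakization of $(\mathcal C,\omega)$. For every derived group $G$,*
$$\mathrm{Map}_{\mathsf{Ten}}(\mathcal C,\mathrm{PRep}_G)\simeq \mathrm{Hom}(G,\mathrm{Aut}(\omega)).\tag{1}$$

This is an adjunction, with unit
$$\eta_G:G\longrightarrow G^\natural:=\mathrm{Aut}(\omega_G|_{\mathrm{PRep}_G}).$$
The theorem does not say when $\eta_G$ is an equivalence, or which groups are tannakizations.

### Previous results

* An ordinary affine group scheme over a field is recovered from its finite-dimensional representations (Saavedra; see [DM]).
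* Iwanari [I2] identified equivariant bar constructions as tannakizations.
* Wallbridge [W, §7] proved a duality for *weakly rigid* groups. Weak rigidity is the hypothesis that perfect representations give the same tensor endomorphisms as all representations.
* Pridham [P1] proved a duality with strict dg coalgebras. The dualities of [P2] and of Nuiten–Toën [NT] use t-structures, and their groups have $\pi_i\mathcal O(G)=0$ for $i>0$.
* The reconstruction theorems of Lurie, Bhatt–Halpern-Leistner and Mundinger–Sahai (see [MS]) use all quasi-coherent complexes. Where compact generation enters, it is a hypothesis.

### New results

Call $G$ *of finite type* if $\pi_*\mathcal O(G)$ is a finitely generated $k$-algebra. Call it *finitely presented* if $\mathcal O(G)$ is compact in $\mathrm{CAlg}_k$. Finitely presented groups are of finite type (Lemma 3.1). Their homotopy may be unbounded in both directions, as it is for $GL(k\oplus k[2])$.

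**Theorem A.** *Let $G$ be a derived group of finite type.*

1. *The map $\eta_G:G\to G^\natural$ is an equivalence. Hence, for every derived group $G'$,*
$$\mathrm{Hom}(G',G)\simeq\mathrm{Map}_{\mathsf{Ten}}(\mathrm{PRep}_G,\mathrm{PRep}_{G'}).$$
2. *The regular representation is a filtered colimit of perfect representations.*
3. *There is a perfect representation $P$ such that $\pi_*\mathcal O(GL(\omega_GP))\to\pi_*\mathcal O(G)$ is surjective.*

**Theorem B.** *For a derived group $G$ the following are equivalent.*

* *(a) $G$ is a tannakization.*
* *(b) $G$ is a cofiltered limit of finitely presented derived groups.*
* *(c) $G$ is the limit of a small diagram of derived groups of finite type.*

**Theorem C.** *There are derived groups $G_1,G_2$, with $\mathcal O(G_i)$ connective, $\pi_0\mathcal O(G_i)=k$ and $\pi_*\mathcal O(G_i)$ countably generated, such that:*

1. *$G_1$ is a tannakization, but $\eta_{G_1}$ is not an equivalence;*
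2. *$G_2$ is not a tannakization.*

Thus (1) restricts to an anti-equivalence between derived groups of finite type and a full subcategory of $\mathsf{Ten}$.

Theorem A also strengthens the universal property. Let $G=\mathrm{Aut}(\omega)$. Iwanari's theorem says that a morphism $\mathcal C\to\mathrm{PRep}_{G'}$ extends to $\mathrm{PRep}_G$ uniquely *among functors induced by homomorphisms*. If $G$ is of finite type, the extension is unique among *all* morphisms of $\mathsf{Ten}$. By Theorem C this can fail otherwise.

To my knowledge these three theorems are new. They are restricted to fields of characteristic zero, the setting of the motivic applications in [I1]. I make no claim about when $\mathcal C\to\mathrm{PRep}_G$ is an equivalence.

The difficulty in Theorem A is to produce perfect representations, since lifting a comodule over $\pi_*\mathcal O(G)$ involves infinitely many obstructions. We construct an $L_\infty$-morphism from a *finite-dimensional* solvable Lie algebra to the Lie algebra of $G$, covering a Borel subalgebra (Proposition 4.3). Its Chevalley–Eilenberg complexes with coefficients in the regular representation are perfect. The use of Chevalley–Eilenberg complexes in place of Koszul complexes is inspired by Lowen–Van den Bergh [LVdB].

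Theorem C uses the pathology of completions in infinitely many variables [St, Tag 05JA]. For related failures of Koszul duality see Heuts [He] and Petersen–Roca i Lucio–Yalin [PRY].

## 2. A criterion for reconstruction

For $(\mathcal C,\omega)\in\mathsf{Ten}$, let $X_{\mathcal C}(A)$ be the space of exact $k$-linear symmetric monoidal functors $\mathcal C\to\mathrm{Perf}_A$. It is pointed by $\omega$, and $\mathrm{Aut}(\omega)=\Omega X_{\mathcal C}$. Both sides of (1) are the space of pointed maps $\mathsf BG\to X_{\mathcal C}$. The next lemma is Iwanari's representability argument, keeping track of finiteness.

**Lemma 2.1.** *The functor $(\mathcal C,\omega)\mapsto\mathrm{Aut}(\omega)$ sends colimits to limits. Each of its values is a cofiltered limit of finitely presented derived groups.*

*Proof.* The first assertion follows from the definition.

For an arrow $f:M\to N$ in $\mathrm{Perf}_k$, let $\mathcal C_f\in\mathsf{Ten}$ be freely generated by one arrow lying over $f$. The forgetful functor to $(\mathrm{Cat}_\infty)_{/\mathrm{Perf}_k}$ is conservative and preserves filtered colimits. So the $\mathcal C_f$ are compact generators of $\mathsf{Ten}$. Every object is therefore a filtered colimit of objects built from the $\mathcal C_f$ by finite colimits.

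The group of $\mathcal C_f$ is $GL(M)\times_{\underline{\mathrm{Hom}}(M,N)}GL(N)$. The scheme $\underline{\mathrm{Hom}}(M,N)=\operatorname{Spec}\mathrm{Sym}(M\otimes N^\vee)$ is finitely presented. The scheme $GL(M)$ classifies an endomorphism with a left and a right homotopy inverse, so it is a finite limit of such schemes. Finally, finite limits preserve finite presentation. ∎

In [I1] no linearity is imposed. The groups obtained there are tannakizations in our sense, by passing to the free $k$-linear stable envelope. If $k$ is algebraic over $\mathbb Q$, the two definitions agree on $\mathsf{Ten}$, since the spaces $\mathrm{Map}_{\mathrm{CAlg}}(k,A)$ are discrete.

**Lemma 2.2.** *Let $\Psi:\mathcal D\to\mathrm{Mod}_k$ be a morphism of presentably symmetric monoidal $k$-linear ∞-categories. Suppose its right adjoint $\Psi_*$ preserves colimits and satisfies the projection formula. Then $\mathrm{Aut}(\Psi)\simeq\operatorname{Spec}\Psi\Psi_*k$, naturally in $(\mathcal D,\Psi)$.*

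*Proof.* The functor $\Psi_*$ is conservative, because $k$ is in the image of $\Psi$. Hence $\mathrm{Mod}_k\simeq\mathrm{Mod}_{\Psi_*k}(\mathcal D)$ by [MNN, Proposition 5.29]. Therefore
$$\mathrm{Mod}_k\otimes_{\mathcal D}\mathrm{Mod}_k\simeq\mathrm{Mod}_{\Psi\Psi_*k}.$$
Maps from the left side to $\mathrm{Mod}_A$ form $\mathrm{Aut}(\Psi)(A)$. Maps from the right side form $\mathrm{Map}(\Psi\Psi_*k,A)$, by [HA, 4.8.5.21]. ∎

Fix $G$ and write $\omega=\omega_G$. The morphism $\operatorname{Spec}k\to\mathsf BG$ is affine. So $\omega_*$ preserves colimits and satisfies base change and the projection formula. The *regular representation* is $\mathcal H=\omega_*k$, and $\omega\mathcal H=\mathcal O(G)$.

Let $L:\mathrm{Ind}(\mathrm{PRep}_G)\to\mathrm{Rep}_G$ be the colimit functor and $R$ its right adjoint. Call $M$ *approximable* if $LRM\to M$ is an equivalence. This property passes to retracts. It holds exactly when $M$ is a filtered colimit of perfect representations $P_i$ with
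$$\operatorname{colim}_i\mathrm{Hom}(Q,P_i)\simeq\mathrm{Hom}(Q,M)\quad\text{for all }Q\in\mathrm{PRep}_G.\tag{2}$$
Here $\mathrm{Hom}$ is the mapping complex. Indeed, (2) says that the ind-object $(P_i)$ is $RM$.

**Proposition 2.3.** *The map $\eta_G$ is an equivalence if and only if $\mathcal H$ is approximable.*

*Proof.* Lemma 2.2 applies to $\omega$, and by base change it identifies $G$ with the automorphism group of $\omega$ on $\mathrm{Rep}_G$. It also applies to $\omega L$, which preserves compact objects and whose source is generated by dualizable objects. By naturality, $\eta_G$ is the spectrum of the counit $\omega LR\mathcal H\to\omega\mathcal H$. Finally, $\omega$ is conservative. ∎

## 3. The Lie algebra

Put $S=\pi_*\mathcal O(G)$. This is a graded commutative Hopf algebra, with augmentation ideal $I$. Write $\cot G$ for the fibre of the cotangent complex of $G$ at the identity.

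**Lemma 3.1.** *There is an equivalence $\mathcal O(G)\simeq S$ of augmented $E_\infty$-algebras, and $\pi_*\cot G=I/I^2$. If $G$ is finitely presented, it is of finite type.*

The equivalence need not respect comultiplications.

*Proof.* The algebra $S$ is the filtered union of its finitely generated graded Hopf subalgebras $S_a$. As a superalgebra, each $S_a$ is the tensor product of a finite exterior algebra with the coordinate ring of an algebraic group [Ma, Theorem 4.5]. That group is smooth by Cartier's theorem.

Hence the André–Quillen cotangent complex of the graded algebra $S$ is the module $\Omega_S$. By translation, $\Omega_S\cong S\otimes I/I^2$ is free. So the Harrison cohomology of $S$ vanishes in arities $\ge2$, with any coefficients.

The obstructions to removing the higher products of a minimal $C_\infty$-model lie in this cohomology [Ka]. So $\mathcal O(G)$ is formal as an augmented algebra, and $\pi_*\cot G=I/I^2$.

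If $\mathcal O(G)\simeq\operatorname{colim}S_a$ is compact, its identity factors through some $S_a$. Then $S=S_a$. ∎

*Until the end of §5, $G$ is of finite type.*

Let $J\subset S$ be the ideal generated by the odd elements. It is nilpotent, and $\Gamma=\operatorname{Spec}S/J$ is an ordinary algebraic group, on which the grading gives an action of $\mathbb G_m$. We regard the comodule structure of $S=\pi_*\omega\mathcal H$ as left translation. The group $\Gamma$ acts rationally on $S$ by right translation, commuting with this comodule structure.

For $M\in\mathrm{Rep}_G$ we have
$$\pi_*\mathrm{Hom}(M,\mathcal H)=(\pi_*\omega M)^\vee=\mathrm{Hom}_{S\text{-comod}}(\pi_*\omega M,S).\tag{3}$$
So the associative algebra $E=\mathrm{End}(\mathcal H)$ has $\pi_*E=\mathrm{End}_{S\text{-comod}}(S)$.

Let $\mathfrak h=(I/I^2)^\vee\subset\pi_*E$ be the finite-dimensional graded Lie algebra of left invariant derivations. Its even part is $\mathrm{Lie}\,\Gamma$, acting on $S$ by the derivative of right translation.

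**Lemma 3.2.** *There are a dg Lie algebra $\mathfrak g$ and a map from $\mathfrak g$ to the commutator Lie algebra of $E$ which identifies $\pi_*\mathfrak g$ with $\mathfrak h\subset\pi_*E$.*

*Proof.* We use the equivalence between dg Lie algebras and group objects in formal moduli problems ([L, Theorem 2.0.2], [GR, Chapter 7, §3]). The underlying complex of the Lie algebra is the tangent complex of the group.

In Hinich's model [Hi], the group of $\mathfrak a$ sends an Artinian dg algebra $A$ to the simplicial group $\exp Z_0(\Omega_\bullet\otimes\mathfrak a\otimes\mathfrak m_A)$. Here $\Omega_\bullet$ denotes polynomial forms on simplices. If $\mathfrak a$ is associative, the exponential series identifies this group with $1+Z_0(\Omega_\bullet\otimes\mathfrak a\otimes\mathfrak m_A)$.

Let $\mathcal E(A)$ be the group of automorphisms of the $A$-module $\mathcal H\otimes A$ in $\mathrm{Rep}_G$, together with a trivialization of their reduction to $k$. Define $\mathcal G(A)$ in the same way, using automorphisms of commutative $A$-algebras. Any endomorphism reducing to the identity is invertible, since $A$ is a finite extension of shifts of $k$. Thus $\mathcal E(A)=1+\Omega^\infty(E\otimes\mathfrak m_A)$, whose Lie algebra is $E$.

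Since $\mathcal H\otimes A\simeq\omega_*A$, adjunction identifies $\mathcal G(A)$ with the space of augmented algebra maps $\mathcal O(G)\to A$. So $\mathcal G$ is a formal moduli problem with tangent complex $(\cot G)^\vee$. Let $\mathfrak g$ be its Lie algebra.

The forgetful homomorphism $\mathcal G\to\mathcal E$ gives a Lie map $\mathfrak g\to E$. On complexes it is dual to the universal derivation $\mathcal O(G)\to\cot G$. Now apply Lemma 3.1. ∎

By homotopy transfer, $\mathfrak g$ is equivalent to an $L_\infty$-structure $(l_j)_{j\ge2}$ on $\mathfrak h$ with zero differential, where $l_2$ is the given bracket.

## 4. A finite-dimensional solvable cover

In this section we assume:

$(*)$ The identity component $\Gamma^\circ$ has a $\mathbb G_m$-stable Borel subgroup $B=T\ltimes N$, where $T$ is a split torus fixed pointwise by $\mathbb G_m$.

This holds after a finite extension of $k$. Indeed, choose a maximal torus of $\Gamma^\circ\rtimes\mathbb G_m$ containing $\mathbb G_m$ and a Borel subgroup containing that torus, and intersect both with $\Gamma^\circ$.

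### The construction

Write $\mathfrak b=\mathfrak t\ltimes\mathfrak n\subset\mathfrak h$ for the Lie algebra of $B$. Fix $c\ge1$ with $(\operatorname{ad}\mathfrak n)^c\mathfrak h=0$. Choose a basis $t_1,\dots,t_r$ of $\mathfrak t$, and a basis $u_1,\dots,u_s$ of $\mathfrak n$ homogeneous for both degree and $T$-weight.

Let $F$ be the free Lie algebra on $\tau_1,\dots,\tau_r,x_1,\dots,x_s$. Give $\tau_i$ degree and weight zero, and give $x_j$ the degree and weight of $u_j$. All degrees are even. The algebra $F=\bigoplus_{\ell\ge1}F_\ell$ is also graded by bracket *length*, and each $F_\ell$ is finite-dimensional.

Define $T$-equivariant Lie maps
$$p:F\to\mathfrak t,\quad \tau_i\mapsto t_i,\ x_j\mapsto0;\qquad\qquad \phi:F\to\mathfrak n,\quad\tau_i\mapsto0,\ x_j\mapsto u_j.$$
Both vanish on $F_{>c}$. For $c\le m\le\infty$ put $F^{(m)}=F/F_{>m}$ and
$$\mathfrak k_m=\{(p(a),a):a\in F^{(m)}\}\subset\mathfrak t\ltimes F^{(m)}.$$
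This is an ideal, being the kernel of the homomorphism $(t,a)\mapsto t-p(a)$. We identify its underlying vector space with $F^{(m)}$.

The homomorphism $(t,a)\mapsto t+\phi(a)$ restricts to a surjection $\psi:\mathfrak k_m\to\mathfrak b$. For finite $m$ it integrates to a surjection with unipotent kernel
$$K_m:=T\ltimes\exp F^{(m)}\longrightarrow B.$$

Consider either a rational $K_m$-module $M$ with $m$ finite, or $M=\mathfrak h$ with $m=\infty$. Put
$$C^n(M)=\Lambda^n(F^{(m)})^*\otimes M,$$
where $F^*=\bigoplus_\ell F_\ell^\vee$. We call $n$ the *arity*. Let $d$ be the Chevalley–Eilenberg differential of $\mathfrak k_m$. It commutes with the diagonal action of $T$. The *length* of a cochain is the largest total length of an exterior monomial occurring in it.

**Lemma 4.1.** *On cochains of weight zero, $d$ is the Chevalley–Eilenberg differential of $F^{(m)}$. The subcomplex of any weight $\lambda\neq0$ is contractible, by a homotopy that does not increase length. In particular, for finite $m$,*
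$$H^*(\mathfrak k_m,M)=H^*(F^{(m)},M)^T=H^*(K_m,M).$$

*Proof.* Write $\mathcal L$ for the action of $\mathfrak t\ltimes F^{(m)}$ on the cochains of its ideal $\mathfrak k_m$. Let $p_i$ be the coordinates of $p$. Expanding the bracket of the semidirect product gives
$$d=d_{F^{(m)}}+\sum_i p_i\wedge\mathcal L_{t_i}.$$
This proves the first assertion.

In weight $\lambda\ne0$, choose $i$ with $\lambda(t_i)\neq0$. Let $\iota$ be contraction with $(t_i,\tau_i)\in\mathfrak k_m$. Cartan's formula gives
$$d\iota+\iota d=\lambda(t_i)+\mathcal L_{\tau_i}.$$
The operator $\mathcal L_{\tau_i}$ is locally nilpotent, commutes with $d$, and does not increase length. So $\iota(\lambda(t_i)+\mathcal L_{\tau_i})^{-1}$ is the required homotopy.

Finally, rational and Lie algebra cohomology agree for unipotent groups [Ho], and taking $T$-invariants is exact. ∎

**Lemma 4.2.** *Let $m=\infty$ and $b=c^2$. Every cocycle $z\in C^n(\mathfrak h)$ with $n\ge2$ and length $\le w$ is the coboundary of a cochain of length $\le w+b$.*

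*Proof.* By Lemma 4.1 we may assume that $z$ has weight zero. In that weight $d=d_0+d_1$, where $d_0$ is the differential of $F$ with trivial coefficients and $d_1=[\phi,-]$.

The operator $d_0$ preserves length. It is exact in arities $\ge2$, since $F$ is free. Put $\mathfrak h^{(j)}=(\operatorname{ad}\mathfrak n)^j\mathfrak h$. The operator $d_1$ raises length by at most $c$, and sends cochains with values in $\mathfrak h^{(j)}$ to cochains with values in $\mathfrak h^{(j+1)}$.

Suppose $z$ has values in $\mathfrak h^{(j)}$. Modulo $\mathfrak h^{(j+1)}$ it is $d_0$-closed. So it is congruent to $d_0y$, for some $y$ of weight zero and length $\le w$ with values in $\mathfrak h^{(j)}$. Then $z-dy$ has values in $\mathfrak h^{(j+1)}$ and length $\le w+c$. The process ends after $c$ steps. ∎

**Proposition 4.3.** *For some finite $m$, there is a map $\mathfrak k_m\to\mathfrak g$ in the ∞-category of dg Lie algebras that induces $\psi$ on homotopy.*

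*Proof.* Let $\delta$ be the differential of $\mathfrak k_\infty$ on $\Lambda F^*$ with trivial coefficients. We construct a Maurer–Cartan element $\alpha=\sum_{n\ge1}\alpha_n$, with $\alpha_n\in C^n(\mathfrak h)$ of total homological degree $-1$. The curvature
$$\kappa(\alpha)=\delta\alpha+\sum_{j\ge2}\tfrac1{j!}\,l_j(\alpha,\dots,\alpha)$$
always satisfies the Bianchi identity
$$\delta\kappa+\sum_{j\ge1}\tfrac1{j!}\,l_{j+1}(\alpha,\dots,\alpha,\kappa)=0.$$

Start with $\alpha_1=\psi$. It has length $\le b$, and $d=\delta+l_2(\alpha_1,-)$. We will arrange that
$$\operatorname{length}(\alpha_n)\le5b(n-1)-b\qquad(n\ge2).\tag{4}$$

Let $n\geq2$, and suppose the curvature of $\alpha_1+\dots+\alpha_{n-1}$ vanishes in arities $\le n$. For $n=2$ this holds because $\psi$ is a Lie map. Let $z$ be the component of the curvature in arity $n+1$. The Bianchi identity in arity $n+2$ gives $dz=0$.

The cochain $z$ is a linear combination of terms $l_j(\alpha_{n_1},\dots,\alpha_{n_j})$ with $\sum n_i=n+1$ and all $n_i\le n-1$.

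* If $j=2$, both $n_i$ are at least $2$. By (4) the term has length at most $5b(n-1)-2b$.
* If $j\ge3$, use $\operatorname{length}(\alpha_{n_i})\le5b(n_i-1)+b$. The term has length at most $5b(n+1-j)+jb\le5b(n-1)-2b$.

Lemma 4.2 now gives $\alpha_n$ satisfying (4) with $d\alpha_n=-z$. Since $d$ is homogeneous, we may take it of total degree $-1$. Adding $\alpha_n$ changes the curvature by $d\alpha_n$ and by terms of arity $\ge n+2$. This completes the induction.

We claim that the series terminates. Let $\nu=\dim F_{\le10b}$. Since $F$ is even, $\Lambda F^*$ is an ordinary exterior algebra, so a nonzero monomial has at most $\nu$ factors of length $\le10b$. A nonzero monomial of arity $n\ge2\nu$ therefore has length at least
$$10b(n-\nu)\ge5bn.$$
By (4), $\alpha_n=0$ for $n\ge\max(2,2\nu)$.

So $\alpha$ is a finite sum, and it lies in $\Lambda^{\ge1}(F^{(m)})^*\otimes\mathfrak h$ for some finite $m\ge c$. The dg subalgebra $\Lambda(F^{(m)})^*$ is the cochain algebra of $\mathfrak k_m$. Hence $\alpha$ is an $L_\infty$-morphism $\mathfrak k_m\to\mathfrak h$ with linear term $\psi$. ∎

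## 5. Proofs of Theorems A and B

**Proposition 5.1.** *The regular representation $\mathcal H$ is approximable.*

*Proof.* **Step 1: reduction to $(*)$.** Let $k'/k$ be finite. Restriction of scalars $\mathrm{Rep}_{G_{k'}}\to\mathrm{Rep}_G$ preserves colimits and perfect objects. So does its left adjoint. By (2), restriction preserves approximability. It sends the regular representation to $\mathcal H^{\oplus[k':k]}$, of which $\mathcal H$ is a retract. So we may assume $(*)$.

**Step 2: the approximating system.** Take $m$ as in Proposition 4.3. Write $\mathfrak k=\mathfrak k_m$, $K=K_m$ and $U=U(\mathfrak k)$. The composite $\mathfrak k\to\mathfrak g\to E$ makes $\mathcal H$ a left $U$-module in $\mathrm{Rep}_G$.

The degree grading gives an action of $\mathbb G_m$ on $K$. Write $\mathcal O(K)=\bigcup_iV_i$ as an increasing union of finite-dimensional graded $K$-submodules. For a $U$-module $M$ in $\mathrm{Rep}_G$ or in $\mathrm{Mod}_k$, put
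$$\Phi_i(M)=\mathrm{RHom}_U(V_i^\vee,M).$$
Evaluation at the identity of $K$ gives compatible maps $U\to V_i^\vee$. These induce compatible maps $\Phi_i(M)\to M$.

The Chevalley–Eilenberg resolution $U\otimes\Lambda^\bullet\mathfrak k\otimes V_i^\vee$ of $V_i^\vee$ is finite, because $\mathfrak k$ is finite-dimensional and even. So $\Phi_i$ commutes with $\omega$ and with $\mathrm{Hom}(Q,-)$ for every representation $Q$. For $M$ in $\mathrm{Mod}_k$ there is a spectral sequence with finitely many columns
$$H^a(\mathfrak k,V_i\otimes\pi_*M)\ \Longrightarrow\ \pi_*\Phi_i(M),\qquad0\le a\le\dim\mathfrak k.\tag{5}$$
Set $P_i=\Phi_i(\mathcal H)$.

**Step 3: each $P_i$ is perfect.** The $\mathfrak k$-action on $S$ comes from the rational action of $K$ through $K\to B\subset\Gamma$. By (5) and Lemma 4.1, it suffices to show that $H^*(K,V_i\otimes S)$ has finite total dimension.

The powers of $J$ give a finite $\Gamma$-stable filtration of $S$. Each quotient is a translation equivariant coherent sheaf on $\Gamma$, hence a finite sum of copies of $\mathcal O(\Gamma)$. So we may replace $S$ by $\mathcal O(\Gamma)$.

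Let $K_0=\ker(K\to B)$. This group is unipotent, so $V'=H^*(K_0,V_i)$ is a finite-dimensional $B$-module. The Hochschild–Serre spectral sequence starts from
$$H^*(B,V'\otimes\mathcal O(\Gamma))=H^*(\Gamma/B,\mathcal V'),$$
where $\mathcal V'$ is the associated vector bundle [J, I.4.10, I.5.12]. This has finite total dimension because $\Gamma/B$ is projective.

**Step 4: convergence.** Let $M$ be a $U$-module in $\mathrm{Mod}_k$ such that the $\mathfrak k$-action on $\pi_*M$ comes from a rational $K$-action. By Lemma 4.1, the colimit of the spectral sequences (5) starts from $H^a(K,\mathcal O(K)\otimes\pi_*M)$. This vanishes for $a>0$. For $a=0$, evaluation at the identity identifies it with $\pi_*M$. Hence
$$\operatorname{colim}_i\Phi_i(M)\simeq M.$$

Taking $M=\omega\mathcal H$ gives $\operatorname{colim}P_i\simeq\mathcal H$.

Now take $M=\mathrm{Hom}(Q,\mathcal H)$ with $Q$ perfect. By (3), $\pi_*M$ is a $\Gamma$-submodule of $(\pi_*\omega Q)^\vee\otimes S$, where $\Gamma$ acts on $S$ alone. So it is rational, and we obtain (2). ∎

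*Proof of Theorem A.* Parts 1 and 2 follow from Propositions 2.3 and 5.1 and the adjunction (1).

For part 3, write $\mathcal H=\operatorname{colim}P_i$ as a filtered colimit of perfect representations. Choose $P=P_i$ such that the image of $\pi_*\omega P\to S$ contains a finite set of algebra generators. The image of a comodule map to $S$ consists of matrix coefficients of its source. Matrix coefficients lie in the image of the algebra map $\pi_*\mathcal O(GL(\omega P))\to S$, which is therefore surjective. ∎

*Proof of Theorem B.* Lemma 2.1 gives (a)⇒(b), and Lemma 3.1 gives (b)⇒(c).

Suppose $G=\lim G_i$ with each $G_i$ of finite type. Let $(\mathcal C,\omega)=\operatorname{colim}\mathrm{PRep}_{G_i}$ in $\mathsf{Ten}$. By Lemma 2.1, Theorem A and the naturality of $\eta$,
$$\mathrm{Aut}(\omega)\simeq\lim G_i^\natural\simeq\lim G_i=G.\qquad∎$$

## 6. Proof of Theorem C

We use the following fact [MNN, Proposition 2.14].

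$(\dagger)$ If $A\to A'$ has fibre $\mathfrak a$, then $A\to\mathrm{Tot}_n(A'^{\otimes_A(\bullet+1)})$ has fibre $\mathfrak a^{\otimes_A(n+1)}$.

**Lemma 6.1.** *Suppose $\mathcal O(G)$ is connective with $\pi_0=k$. Then $G^\natural=\Omega\operatorname{Spec}\mathcal O(\mathsf BG)$, and $\eta_G$ is the loop map of $\mathsf BG\to\operatorname{Spec}\mathcal O(\mathsf BG)$.*

*Proof.* It suffices to show that the unit generates $\mathrm{PRep}_G$, for then $\mathrm{PRep}_G=\mathrm{Perf}_{\mathcal O(\mathsf BG)}$.

Let $P\neq0$ be perfect, shifted so that its lowest homotopy is in degree $0$. We have $\mathrm{Hom}(1,P)=\mathrm{Tot}(\mathcal O(G)^{\otimes\bullet}\otimes\omega P)$. The layers of the Tot tower are $(\overline{\mathcal O}{}^{\otimes n}\otimes\omega P)[-n]$, where $\overline{\mathcal O}$ is the augmentation ideal. These layers are connective, so $\pi_0\mathrm{Hom}(1,P)\to\pi_0\omega P$ is surjective.

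Choose a map $1\to P$ that is nonzero on $\pi_0$. The homotopy of its cone has smaller total dimension, and we conclude by induction. ∎

### The group $G_1$

Let $V$ have basis $x_2,x_3,\dots$. Put $A=\mathrm{Sym}\,V$ and $\widehat A=\prod_w\mathrm{Sym}^wV$, and let $\mathfrak m\subset\widehat A$ be the augmentation ideal. Define
$$G_1=\Omega\operatorname{Spec}A=\operatorname{Spec}\mathrm{Sym}(V[1]).$$
This is the tannakization of $\mathrm{Perf}_A$ with the fibre functor at the origin.

The cosimplicial algebra $\mathcal O(G_1^\bullet)$ is the Čech nerve of $A\to k$. Grade it by giving $V$ weight $1$. In each term the part of weight $w$ lies in degree $w$, so each term is the limit of its weight truncations. By $(\dagger)$, the totalization in weight $w$ is $\mathrm{Sym}^wV$. Hence $\mathcal O(\mathsf BG_1)=\widehat A$, and Lemma 6.1 gives $\mathcal O(G_1^\natural)=k\otimes_{\widehat A}k$.

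On $\pi_1$, the map $\eta_{G_1}$ induces
$$\mathfrak m/\mathfrak m^2\longrightarrow V.\tag{6}$$
This map takes a power series to its linear part. For finitely many variables this holds because $V\to\mathfrak m/\mathfrak m^2$ is an isomorphism and is a section of (6). The general case follows by naturality, setting $x_n=0$ for $n>N$ and letting $N$ vary.

Now consider
$$W=\sum_{n\ge2}x_n^{\,n}\in\mathfrak m.$$
Its linear part is zero, but $W\notin\mathfrak m^2$. To see this, suppose $W=\sum_{i=1}^rf_ig_i$ with $f_i,g_i\in\mathfrak m$, and set $x_n=0$ for $n>N$. In $k[[x_2,\dots,x_N]]$, the proper ideal generated by the $f_i$ and $g_i$ contains every partial derivative $nx_n^{n-1}$. So it has height $N-1$. Krull's height theorem gives $N-1\le2r$ for all $N$, which is impossible.

Thus (6) is not injective. This proves Theorem C(1).

### The group $G_2$

The function $W$ defines a pointed map $\mathsf BG_1\to\mathbb A^1=\operatorname{Spec}k[t]$. Its loop map is a homomorphism
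$$q:G_1\to D:=\Omega\mathbb A^1=\operatorname{Spec}\mathrm{Sym}(k[1]).$$
Let $G_2$ be the kernel of $q$.

The map $q^*$ sends the free generator to the linear part of $W$, which is zero. So $q$ is null as a map of affine schemes, and $G_2\simeq G_1\times\Omega D$ as a scheme. Hence $\mathcal O(G_2)\simeq\mathrm{Sym}(V[1]\oplus k[2])$, which has the properties stated in the theorem.

**Lemma 6.2.** *The natural map $\widehat A\otimes_{k[t]}k\to\mathcal O(\mathsf BG_2)$, where $t\mapsto W$, is an equivalence.*

*Proof.* Let $Y=\mathsf BG_1\times_{\mathbb A^1}\{0\}$. Then $\Omega Y=G_2$, so $\mathsf BG_2\subset Y$ is the subpresheaf of base point components.

We have $Y=|Y_\bullet|$ with $Y_n=G_1^n\times_{\mathbb A^1}\{0\}\simeq G_1^n\times D$. The map $Y_n\to Y$ factors through the projection to $Y_0=D$. Since $k$ is perfect over $k[t]$,
$$\mathcal O(Y)=\mathrm{Tot}\big(\mathcal O(G_1^\bullet)\otimes_{k[t]}k\big)=\widehat A\otimes_{k[t]}k.$$

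There is a fibre sequence $G_1\to D\to Y$ whose first map is null. So the preimage of $\mathsf BG_2$ in $D$ is the subpresheaf $\mathsf B\Omega D$ of base point components. Its preimage in $Y_n$ is then $G_1^n\times\mathsf B\Omega D$, and $\mathsf BG_2$ is the realization of these preimages.

It remains to see that $\mathcal O(G_1^n\times D)\to\mathcal O(G_1^n\times\mathsf B\Omega D)$ is an equivalence. The target is the totalization of the Čech nerve of $\mathcal O(G_1^n\times D)\to\mathcal O(G_1^n)$. This map has $1$-connective fibre, so the claim follows from $(\dagger)$. ∎

By Lemmas 6.1 and 6.2, $\eta$ gives a map of fibre sequences
$$(G_2\to G_1\to D)\longrightarrow(G_2^\natural\to G_1^\natural\to D)$$
that is the identity on $D$. For a connective algebra with $\pi_0=k$, the algebra and its cotangent fibre have the same $\pi_1$. Taking cotangent fibres therefore gives a commutative diagram with exact rows:
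$$\begin{array}{ccccc}
\pi_2\cot G_2^\natural&\xrightarrow{\ \partial^\natural\ }&k&\xrightarrow{\ W\ }&\mathfrak m/\mathfrak m^2\\
\downarrow{\scriptstyle\eta^*}&&\|&&\downarrow\\
\pi_2\cot G_2&\xrightarrow{\ \partial\ }&k&\xrightarrow{\ 0\ }&V.
\end{array}$$
Since $W\notin\mathfrak m^2$, we have $\partial^\natural=0$, whereas $\partial$ is surjective. So $\eta^*$ is not surjective, and $\eta_{G_2}$ has no retraction.

If $G=\mathrm{Aut}(\omega)$ is a tannakization, the universal functor $\mathcal C\to\mathrm{PRep}_G$ induces a map $G^\natural\to G$. By the triangle identity for (1), this is a retraction of $\eta_G$. Hence $G_2$ is not a tannakization. ∎

By Theorem B, $G_2$ is not a limit of derived groups of finite type. In contrast, every ordinary affine group scheme over a field is pro-algebraic.
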